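\documentclass[a4paper,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\ud}{{\mathrm{d}}}
\newcommand{\us}{{\mathrm{s}}}
\newcommand{\lc}{l_{\mathrm{c}}}
\newcommand{\eff}{\varphi_{\mathrm{eff}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Sharp scaling bounds for nano-Schottky-diodes of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The barrier thickness of a Schottky diode of arbitrary shape is
bounded in terms of one geometric length, the capacitance radius $a$
of the contact. For any size, doping level and local screening law,
the direction-averaged width at half maximum obeys
$x_{1/2}^{-2}\geq a^{-2}+x_\infty^{-2}$, where $x_\infty$ is the
planar value. The limit $x_{1/2}=a$ is reached only by an unscreened
sphere. In the depletion approximation, the sphere has the thickest
and least transparent barrier of all convex contacts with the same
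capacitance, at every doping level and energy. The known spherical
solution is thus an exact envelope. The semiclassical apparent barrier
of a small diode follows an $a^{2/3}$ law with a shape-independent
coefficient.
\end{abstract}


\maketitle

Nanometer-sized metal-semiconductor contacts conduct much better than
their area suggests \cite{smit02a}. Smit, Rogge and Klapwijk
\cite{smit02b} traced this to electrostatics. They solved the Poisson
equation around a metal sphere and found that, well below the planar
depletion width $\lc$, the barrier is as thick as the radius of the
sphere. They treated discs numerically and other shapes by an
order-of-magnitude argument. Later analytical work covers spheres and
cylinders \cite{vostokov04,zhdanov11} and, approximately, discs
\cite{donolato04}. These solutions do not tell which length replaces
the radius for a general contact, or on which side of the spherical
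result such a contact lies.

In this paper we answer both questions. The relevant length is the
radius $a$ of the sphere that has the same geometric capacitance, and
that sphere is the extreme case. We prove three results: (I) a
thickness bound for every shape and screening law, sharp for both
small and large diodes; (II) in the depletion approximation, the
optimal bound at all sizes for convex and for symmetric star-shaped
contacts, and an asymptotically sharp bound on the effect of the space
charge for every shape; (III) the corresponding bounds on the
tunneling exponent.

The closest earlier results come from potential theory. Averaging over
rotations compares a convex body with the sphere of equal mean width
\cite{borell83,salani13}. The radius of that sphere is at least $a$
\cite{polya51}, and for a thin wire it is larger by an arbitrary
factor. The Brunn--Minkowski inequality for capacitance
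\cite{borell83}, recently extended to non-convex sets \cite{akman26},
bounds the shortest distance from a conductor to one equipotential.
However, the shortest route depends on the equipotential, whereas a
tunneling electron crosses all of them along a single path. We
therefore bound an average over one fixed family of straight paths. We
describe the equipotentials by their support functions, as Longinetti
did for convex curves \cite{longinetti88}, and we use a curvature
estimate given for convex bodies by Jin \cite{jin26}.

The metal occupies a compact set $K$ embedded in an $n$-type
semiconductor. We require only that its complement is connected and
regular for the Dirichlet problem. Thus $K$ may be flat, have corners,
or consist of several pieces. Let $V_\us>0$ be the total band bending
at the applied bias and $u$ the local band bending in units of
$V_\us$. It is continuous, lies between 0 and 1, and satisfies
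\begin{equation}
 \nabla^2u=f(u)\ \text{outside }K,\quad u|_K=1,\quad u(\infty)=0.
 \label{eq:poisson}
\end{equation}
The screening law $f\geq0$ is bounded and smooth on $(0,1]$, with
$f(0)=0$. In the depletion approximation $f(u)=f_0\equiv2/\lc^2$ for
$u>0$, where $\lc=\sqrt{2\varepsilon_\us V_\us/eN_\ud}$. Keeping the
mobile electrons gives $f=f_0[1-\exp(-eV_\us u/kT)]$. A contact on a
flat surface is included by reflection in that surface, provided the
normal field vanishes on its uncovered part.

Let $u_0$ be the solution for $f=0$. The capacitance radius $a$ is
defined by $u_0\simeq a/|x|$ at large distance. It does not depend on
doping, bias or temperature. By the maximum principle $u\leq u_0<1$
outside $K$.

To define the thickness, let $K_t=\{u\geq t\}$ for $0<t\leq1$, so that
$K_1=K$. For a unit vector $n$ put
\begin{equation}
 h(t,n)=\max_{x\in K_t}n\cdot x,\quad
 X(t)=\av{h(t,n)-h(1,n)},
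 \label{eq:X}
\end{equation}
where $\av{\cdot}$ is the uniform average over $n$. The quantity being
averaged is the distance by which a plane touching the contact must be
moved outward before $u\leq t$ on all of it. We write
$x_{1/2}=X(1/2)$; for a sphere this is the width studied in
Ref.~\cite{smit02b}. An unscreened sphere and an infinite plane have
the thicknesses
$$
 X_0(t)=a\,\frac{1-t}{t},\qquad
 X_\infty(t)=\int_t^1\frac{\ud\tau}{E_\infty(\tau)},
$$
where $E_\infty^2(t)=2\int_0^tf$. In the depletion approximation
$X_\infty=\lc(1-\sqrt t)$. The first result is the following.

(I) \emph{For every contact, every screening law and $0<t<1$,}
\begin{equation}
 \frac{1}{X(t)^2}\geq\frac{1}{X_0(t)^2}+\frac{1}{X_\infty(t)^2}.
 \label{eq:main}
\end{equation}
\emph{In particular $x_{1/2}\leq a$. If $X(t)=X_0(t)$ for one $t$,
then $f=0$ and the contact is a sphere.}

The derivation starts from the fact that $h$ is convex in $t$, even if
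$K$ is not convex. Fix $n$, and let $\mu(z)$ be the maximum of $u$ on
the plane $n\cdot x=z$, for $z\geq h(1,n)$. Between two such planes
$u$ is subharmonic and tends to zero at infinity. It therefore lies
below the linear function of $z$ that interpolates the two maxima.
Hence $\mu$ is convex. It falls continuously from 1 to 0, so it is
strictly decreasing while positive, and its inverse $h(\cdot,n)$ is
convex and strictly decreasing. Consequently $q=-\partial_th$ (the
right derivative) is positive and non-increasing in $t$. The mean
field $E(t)=1/\av{q}$ is positive and non-decreasing, and
\begin{equation}
 X(t)=\int_t^1\frac{\ud\tau}{E(\tau)}.
 \label{eq:XE}
\end{equation}

The function $u$ is smooth where $0<u<1$. By Sard's theorem almost
every $t$ is regular, meaning that $\nabla u\neq0$ on
$\Sigma_t=\{u=t\}$, which is then a smooth closed surface. For such
$t$, let $\Gamma_t\subset\Sigma_t$ be the closed set of points at
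which the maximum in Eq.~(\ref{eq:X}) is attained for some $n$. At
such a point $y$ the outward normal is $n$, and the principal
curvatures $\kappa_1,\kappa_2$ are non-negative. For almost every $n$
the point $y$ is unique, because a support function is differentiable
almost everywhere, and $\kappa_1\kappa_2>0$, by Sard's theorem for the
normal map. Put $\rho=(\kappa_1\kappa_2)^{-1/2}$. An area element
$\ud\sigma$ of $\Gamma_t$ corresponds to a solid angle
$\ud\sigma/\rho^2$ of normals.

At $y$, the Poisson equation reads
$$
 \partial_n^2u=f(t)+(\kappa_1+\kappa_2)|\nabla u|.
$$
For $\tau$ near $t$, define $s(\tau)$ by $u(y+sn)=\tau$ and $s(t)=0$.
Then $s'(t)=-1/|\nabla u|$ and $s''(t)=\partial_n^2u/|\nabla u|^3$.
Moreover $h(\tau,n)\geq h(t,n)+s(\tau)$, with equality at $\tau=t$.
The monotone function $q(\cdot,n)$ is differentiable almost
everywhere. Where it is, comparing the Taylor expansions of the two
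sides gives $q=1/|\nabla u|$ and
$$
 -\partial_tq\geq fq^3+(\kappa_1+\kappa_2)q^2\geq fq^3+2q^2/\rho .
$$
By Fubini's theorem, for almost every $t$ this holds for almost every
$n$. We average it over $n$, using $-\av q'\geq\av{-\partial_tq}$
(Fatou), $\av{q^3}\geq\av q^3$ (Jensen) and
$\av{q^2/\rho}\geq\av q^2/\av\rho$ (Cauchy--Schwarz). The result is
\begin{equation}
 E'(t)\geq\frac{f(t)}{E(t)}+\frac{2}{\av\rho}
 \quad\text{for almost every }t.
 \label{eq:ode}
\end{equation}
For a sphere this is an equality, namely the radial Poisson equation.
All dependence on shape is now contained in the single length
$\av\rho$.

This length is bounded by the capacitance:
\begin{equation}
 \av\rho\leq a/t.
 \label{eq:rho}
\end{equation}
To see this we apply the normal-ray argument of Ref.~\cite{jin26} to
$\Gamma_t$. The function $v=\min(1,u_0/t)$ equals 1 on $K_t$. The flux
of $u_0$ through an equipotential is $4\pi a$, so
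$\int|\nabla v|^2=4\pi a/t$. The rays $y+sn$ with $y\in\Gamma_t$ and
$s\geq0$ do not intersect, since $y$ is the point of the convex hull
of $K_t$ nearest to $y+sn$. Their volume element is
$J\,\ud s\,\ud\sigma$, with
$J=(1+\kappa_1s)(1+\kappa_2s)\geq(1+s/\rho)^2$. Along each ray $v$
falls from 1 to 0, so by Cauchy--Schwarz
\begin{equation}
 \int_0^\infty|\nabla v|^2J\,\ud s\geq
 \Big(\int_0^\infty\frac{\ud s}{J}\Big)^{-1}\geq\frac1\rho .
 \label{eq:ray}
\end{equation}
Integrating over $\Gamma_t$ gives
$4\pi a/t\geq\int_{\Gamma_t}\ud\sigma/\rho=4\pi\av\rho$, as claimed.

The increase of a non-decreasing function is at least the integral of
its derivative, so Eq.~(\ref{eq:ode}) may be integrated. With
Eq.~(\ref{eq:rho}) it gives first $E\geq t^2/a$. It then gives
$(E^2)'\geq2f+4t^3/a^2$, and hence
\begin{equation}
 E(t)^2\geq E_\infty(t)^2+(t^2/a)^2.
 \label{eq:quad}
\end{equation}
The planar field and the Coulomb field of the sphere thus add at least
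in quadrature. We insert this in Eq.~(\ref{eq:XE}). The function
$(\xi^{-2}+\eta^{-2})^{-1/2}$ is concave and homogeneous of degree
one, so Jensen's inequality with $\xi=1/E_\infty(\tau)$ and
$\eta=a/\tau^2$ yields Eq.~(\ref{eq:main}).

Suppose finally that $X(t)=X_0(t)$. By Eq.~(\ref{eq:quad}), $f=0$ and
$E(\tau)=\tau^2/a$ on $(t,1)$. By Eq.~(\ref{eq:ode}),
Eq.~(\ref{eq:rho}) is then an equality at some regular level $\tau$.
Since $\nabla u_0\neq0$ almost everywhere outside $K$, the rays cover
almost all of the exterior of $K_\tau$. Their union is closed, so
$\Gamma_\tau=\Sigma_\tau$. Equality in Eq.~(\ref{eq:ray}) gives
$\kappa_1=\kappa_2$ on this convex surface, which is therefore a
sphere. Outside it $u_0=a/|x-x_0|$. By analytic continuation the same
holds everywhere outside $K$, so $K$ is a sphere. This completes the
proof of (I).

For spheres, the two sides of Eq.~(\ref{eq:main}) agree asymptotically
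for $a\ll\lc$ and for $a\gg\lc$, but not in between. To obtain the
optimal bound in the crossover, we now adopt the depletion
approximation. The solution for a sphere of radius $a$ \cite{smit02b}
can be written as
\begin{equation}
 U(r)=\frac{(W-r)^2(2W+r)}{3\lc^2\,r},\qquad U(a)=1,
 \label{eq:U}
\end{equation}
where $W>a$ is the outer radius of the depleted shell. The function
$U$ decreases on $(0,W]$, with $-U'=f_0(W^3-r^3)/3r^2$. Let $R(t)$ be
its inverse. Let $b(t)$ and $b_0$ be the radii of the balls that have
the same volumes as $K_t$ and $\Omega=\{u>0\}$.

(II) \emph{In the depletion approximation, every contact satisfies
$b_0\leq W$, $b(t)\leq R(t)$ and}
\begin{equation}
 u_0-\delta\leq u\leq u_0,\qquad\delta=W^2/\lc^2 .
 \label{eq:delta}
\end{equation}
\emph{If $K$ is convex, or star-shaped about a center of inversion
symmetry, then for all $a/\lc$ and $0<t<1$}
\begin{equation}
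 X(t)\leq R(t)-a,
 \label{eq:envelope}
\end{equation}
\emph{with equality only for the sphere.}

The shapes covered by Eq.~(\ref{eq:envelope}) include discs,
triangular and hexagonal islands, finite wires and symmetric crosses.
At $t=1/2$ its right-hand side is the curve in Figure~1 of
Ref.~\cite{smit02b}.

We first bound the depleted volume. The set $\Omega$ is bounded, by
comparison with a sphere enclosing $K$. Let $G$ be the Dirichlet Green
function of the exterior of $K$, extended by zero. Then
\begin{equation}
 u_0(x)-u(x)=f_0\int_\Omega G(x,y)\,\ud^3y .
 \label{eq:green}
\end{equation}
For $|x|\to\infty$ one has $4\pi|x|G(x,y)\to1-u_0(y)$, because a unit
charge at $y$ induces the charge $-u_0(y)$ on the grounded contact.
This gives the exact sum rule
$$
 \frac{4\pi a}{f_0}=\int_\Omega(1-u_0)
 =\int_0^1\mathrm{vol}\big(\Omega\cap\{u_0<s\}\big)\,\ud s .
$$
The set $\{u_0\geq s\}$ has capacitance radius $a/s$. Since the sphere
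has the least capacitance for its volume \cite{polya51}, the volume of
this set is at most $\frac{4\pi}{3}(a/s)^3$. Therefore
$$
 \tfrac32a\lc^2\geq I(b_0),\qquad
 I(r)\equiv\int_0^1\Big(r^3-\frac{a^3}{s^3}\Big)_+\ud s,
$$
where $(\cdot)_+$ is the positive part. For $r\geq a$,
$I(r)=\frac12(r-a)^2(2r+a)$ is strictly increasing, and $U(a)=1$ means
that $I(W)=\frac32a\lc^2$. Hence $b_0\leq W$.

Next, $G\leq1/(4\pi|x-y|)$, and at fixed volume the integral of this
kernel is largest for a ball centered at $x$. Eq.~(\ref{eq:green})
thus gives $u_0-u\leq f_0b_0^2/2\leq\delta$, which proves
Eq.~(\ref{eq:delta}).

For the other levels we use the standard symmetrization argument
\cite{talenti76}. At regular $t$, Gauss's law and the coarea formula
give
\begin{align*}
 \int_{\Sigma_t}|\nabla u|\,\ud\sigma
 &=\frac{4\pi f_0}{3}(b_0^3-b^3)\leq-4\pi b^2U'(b),\\
 \int_{\Sigma_t}\frac{\ud\sigma}{|\nabla u|}&=-4\pi b^2b'.
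\end{align*}
The product of the two integrals is at least the squared area of
$\Sigma_t$, and this area is at least $4\pi b^2$ by the isoperimetric
inequality. Thus
\begin{equation}
 \frac{\ud}{\ud t}U(b(t))\geq1.
 \label{eq:talenti}
\end{equation}
As $U(b(t))$ is non-negative and non-decreasing, we obtain
$U(b(t))\geq t$, that is, $b(t)\leq R(t)$.

The assumption on the shape enters only now, through the fact that
$K_t$ inherits it. Let $K$ be symmetric and star-shaped about the
origin. Then $u$ is symmetric by uniqueness. For $\lambda>1$, the
difference $u(\lambda x)-u(x)$ is subharmonic wherever it is positive,
so it is nowhere positive. Hence $K_t$ is star-shaped.

For convex $K$ we use a theorem of Caffarelli and Spruck
\cite{caffarelli82}: if $f$ is continuous and non-decreasing with
$f(0)=0$, the solution of $\nabla^2u=f(u)$ between two nested convex
surfaces, equal to 1 on the inner and 0 on the outer one, has convex
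level surfaces. For the outer surface take a sphere enclosing
$\Omega$. For the inner one take the boundary of a smooth convex
neighborhood of $K$ on which $u\geq1-\epsilon$, and replace $f$ by
$f_0\min(1,u/\epsilon)$. By the comparison principle the resulting
solution lies between $u$ and $u+\epsilon$. Letting $\epsilon\to0$
shows that $K_t$ is convex.

The Blaschke--Santal\'o inequality \cite{schneider14} states that the
support function of a convex body of volume $\frac{4\pi}3B^3$
satisfies $\av{h^{-3}}\leq B^{-3}$ for a suitable interior origin. For
a symmetric body this origin is the center. Applied to the convex hull
of $K_t$, it gives $\av{1/h}\leq\av{h^{-3}}^{1/3}\leq1/b$. For both
classes of shapes $K_t$ is star-shaped about this origin, so
$x\cdot n\geq0$ on all of $\Sigma_t$. The divergence theorem then
gives $4\pi b^3=\int_{\Sigma_t}x\cdot n\,\ud\sigma\geq4\pi\av{h\rho^2}$.
In place of Eq.~(\ref{eq:rho}) we obtain
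\begin{equation}
 \av\rho\leq\av{h\rho^2}^{1/2}\av{1/h}^{1/2}\leq b(t)\leq R(t).
 \label{eq:rho2}
\end{equation}

Eq.~(\ref{eq:ode}) now yields $E'\geq f_0/E+2/R$. The field of the
sphere, $E_*(t)=-U'(R(t))$, satisfies this relation with equality and
has $E_*(0)=0$. Suppose that $E(t_1)<E_*(t_1)$. Let $t_0$ be the
supremum of the levels below $t_1$ at which $E\geq E_*$, or 0 if there
are none. Because $E$ is monotone and $E_*$ is continuous, $t_0<t_1$
and $E(t_0+0)\geq E_*(t_0)$. On $(t_0,t_1)$ we have $E<E_*$, and
therefore $E'\geq E_*'$ almost everywhere. Integration gives
$E(t_1)\geq E_*(t_1)$, a contradiction. Hence $E\geq E_*$, and
Eq.~(\ref{eq:XE}) gives Eq.~(\ref{eq:envelope}).

If Eq.~(\ref{eq:envelope}) is an equality, then $E=E_*$ on $(t,1)$,
and $b=R$ there by Eqs.~(\ref{eq:ode}) and (\ref{eq:rho2}). So
Eq.~(\ref{eq:talenti}) is an equality, and with it the isoperimetric
inequality. Thus $K_\tau$ is a ball for almost all $\tau\in(t,1)$, and
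so is the intersection $K$ of these nested balls. This completes the
proof of (II).

Eq.~(\ref{eq:delta}) makes precise the claim of Ref.~\cite{smit02b}
that the space charge can be ignored around any small contact. For
$a\ll\lc$ the error is at most $\delta\simeq(3a/2\lc)^{2/3}$, whatever
the diameter of the contact. Neither the exponent nor the coefficient
can be improved, since $u_0-U\simeq\delta$ for a sphere at
$a\ll r\ll W$. By the comparison principle, Eq.~(\ref{eq:delta})
remains true for any $f\leq f_0$, and so also with mobile electrons.

It also bounds the thickness from below. The set $K_t$ contains
$\{u_0\geq t+\delta\}$, and half the mean width of a set is at least
its capacitance radius \cite{polya51}. With $M=\av{h(1,n)}$ and
$\delta\leq1/2$, we get
\begin{equation}
 \frac{2a}{1+2\delta}-M\leq x_{1/2}\leq a.
 \label{eq:two}
\end{equation}

A disc of radius $r_0\ll\lc$ provides a check. It has $a=2r_0/\pi$ and
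$M=\pi r_0/4$, so the bounds in Eq.~(\ref{eq:two}) are $0.488\,r_0$
and $0.637\,r_0$. The surface $u_0=1/2$ is a spheroid with semi-axes
$\sqrt2r_0$, $\sqrt2r_0$ and $r_0$. The exact value is therefore
$x_{1/2}=r_0\int_0^1\sqrt{2-z^2}\,\ud z-M=r_0/2$. Along the axis the
thickness is $r_0>a$, so the average over directions cannot be omitted
from (I).

We now turn to transport. Consider an electron of mass $m$ at an
energy $t\,eV_\us$ above the bulk band edge. In the three-dimensional
WKB approximation its transmission is governed by the factor
$\exp[-\sqrt{8meV_\us}\,A(t)/\hbar]$. Here
$$
 A(t)=\inf\int\sqrt{(u-t)_+}\,\ud s
$$
is the least action over all paths from the contact to infinity
\cite{agmon82}. In the same approximation, the zero bias conductance
of a non-degenerate semiconductor varies as $\exp(-\eff/kT)$, with the
apparent barrier height
\begin{equation}
 \eff=\varphi_\us+eV_\us\inf_{0<t\leq1}\Big[t+\frac{A(t)}{l_T}\Big].
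 \label{eq:eff}
\end{equation}
Here $\varphi_\us$ is the distance from the Fermi level to the bulk
band edge, and $l_T=(\hbar/kT)\sqrt{eV_\us/8m}$. Thermionic emission
corresponds to $t=1$. For $m=0.26\,m_0$ and $eV_\us=0.4$\,eV, $l_T$ is
about 5\,nm at 300\,K and 18\,nm at 77\,K. The following statements
about $A$ and $\eff$ involve no further approximation.

(III) \emph{For every contact and every screening law,}
\begin{equation}
 A(t)\leq a\Big[\frac{\arccos\sqrt t}{\sqrt t}-\sqrt{1-t}\,\Big].
 \label{eq:gamow}
\end{equation}
\emph{Under the conditions of Eq.~(\ref{eq:envelope}), a non-spherical
contact has a strictly smaller $A(t)$ than the sphere of radius $a$ in
the same semiconductor, for all $0<t<1$. For any contact of diameter
$d$ and any $f\leq f_0$,}
\begin{equation}
 3\theta-\delta-\frac{2\sqrt{ad}}{l_T}\leq
 \frac{\eff-\varphi_\us}{eV_\us}\leq3\theta,
 \label{eq:law}
\end{equation}
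\emph{where $\theta=(\pi a/4l_T)^{2/3}$.}

To prove this, start at a point of $K$ where $n\cdot x$ is largest and
follow the ray in the direction $n$. The part of the ray on which
$u\geq\tau$ has length at most $h(\tau,n)-h(1,n)$. The least action
does not exceed the average action of these rays, so
\begin{equation}
 A(t)\leq\int_t^1\frac{X(\tau)}{2\sqrt{\tau-t}}\,\ud\tau .
 \label{eq:abel}
\end{equation}
For a sphere, radial paths are optimal and this is an equality.
Inserting $X\leq X_0$ gives Eq.~(\ref{eq:gamow}), and inserting
Eq.~(\ref{eq:envelope}) gives the comparison with the screened sphere.

Eq.~(\ref{eq:gamow}) implies $A\leq\pi a/(2\sqrt t)$. The function
$t+\pi a/(2l_T\sqrt t)$ has its minimum $3\theta$ at $t=\theta$. This
proves the upper bound in Eq.~(\ref{eq:law}) for $\theta\leq1$; for
$\theta>1$ it follows from $A(1)=0$. For the lower bound, note that
$u_0$ is the potential of a positive charge distribution on $K$. After
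a distance $s$ along any path we therefore have $u_0\geq a/(s+d)$.
With Eq.~(\ref{eq:delta}) and $t'=t+\delta$,
$$
 A(t)\geq\int_d^\infty\sqrt{\Big(\frac ar-t'\Big)_+}\,\ud r
 \geq\frac{\pi a}{2\sqrt{t'}}-2\sqrt{ad}.
$$
Inserting this in Eq.~(\ref{eq:eff}) and minimizing over all $t'>0$
completes the proof of (III).

For a fixed shape and $a\ll l_T\ll\lc$, the two sides of
Eq.~(\ref{eq:law}) agree to leading order. The apparent barrier above
the bulk band edge then scales as $(aT)^{2/3}$, and the shape enters
only through $a$. The competition between thermal occupation and
Coulomb tunneling behind this law is the one known from thermonuclear
reaction rates \cite{gamow38}.

Some limitations should be noted. The step from $A$ to a conductance
is semiclassical. It requires $\eff-\varphi_\us\gg kT$ and says
nothing about prefactors. For anisotropic bands, the explicit upper
bounds hold with $m$ the heaviest principal mass. The attraction of
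the electron to its image in the metal only lowers the barrier, so it
also leaves these upper bounds intact. The dopants have been treated
as a continuum. Finally, Eq.~(\ref{eq:envelope}) has been proved only
for the two classes of shapes stated, and we do not know whether it
holds for all. Eqs.~(\ref{eq:main}), (\ref{eq:delta}),
(\ref{eq:gamow}) and (\ref{eq:law}) carry no such restriction.

In conclusion, the geometric capacitance of a Schottky contact sets a
sharp limit on its barrier thickness and on its tunneling exponent,
whatever its shape. In the depletion approximation, deforming a sphere
into any other convex shape at fixed capacitance makes the barrier
thinner on average and lowers the tunneling action at every energy.
Within this model, the reduction of the apparent barrier calculated
for a sphere is therefore the least that a convex contact of the same
capacitance can show.

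\end{document}
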